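\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Mat}{{\rm M}}
\newcommand{\bN}{{\mathbf N}}
\DeclareMathOperator{\bt}{bt}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{defis}[lem]{Definitions}
\newtheorem{exems}[lem]{Examples}

\begin{document}
\title[Matrix types of rings]{The realization question for matrix types of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix type of a ring $R$ is the set of pairs $(m,n)$ for which $\Mat_m(R)\cong \Mat_n(R)$. We prove that every congruence on the multiplicative semigroup of positive integers is the matrix type of a simple algebra over any given field, and we determine which matrix types can accompany each basis type. This settles a problem going back to V\'amos and a question of Braun. We then obtain two further results. First, every such congruence is also realized by a von Neumann regular ring and by a separable nuclear C$^*$-algebra. Second, the matrix types of the classifiable simple C$^*$-algebras form a much smaller family, which we describe completely in terms of a group of rationals and a supernatural number.
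\end{abstract}

\maketitle

\section*{Introduction}

In all that follows $R$ is a nonzero ring with identity, $K$ is any field, and $\N=\{1,2,\dots\}$. The {\it basis type} and the {\it matrix type} of $R$ are the equivalence relations on $\N$ given by
\begin{align*}
\bt(R)&=\{(m,n)\mid R^m\cong R^n \mbox{ as modules}\},\\
\mt(R)&=\{(m,n)\mid \Mat_m(R)\cong \Mat_n(R) \mbox{ as rings}\}.
\end{align*}
The possible basis types have been known since Leavitt's work \cite{Le}: they are exactly the congruences on the semigroup $(\N,+)$. The matrix type is a congruence on $(\N,\cdot)$. It contains the basis type, and may be strictly larger \cite{Ab}.

The problem of describing the possible matrix types goes back to V\'amos (see the introduction to \cite{Br}), and has been solved for some special classes of rings. Braun \cite{Br} showed that the matrix types of ultramatricial algebras are exactly the relations ``$n/m\in H$'', where $H$ is a subgroup of the multiplicative group $\Q_+$ of positive rationals. For a purely infinite simple Leavitt path algebra of a finite graph, the matrix type is ``$\gcd(m,N)=\gcd(n,N)$'' if $[1]$ has finite order $N$ in $K_0$, and is equality otherwise. This is due to Abrams, \'Anh and Pardo \cite{AAP} for the Leavitt algebras, and to Abrams and Smith \cite{AS} in general. For arbitrary rings, Braun suggested in \cite[Section 1.2]{Br} that the inclusion $\bt(R)\subseteq\mt(R)$ is the only relation between the two types.

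Here we solve the problem for arbitrary rings. In Section \ref{pairs} we record one more necessary condition, which is vacuous for rings with Invariant Basis Number, and we attach a monoid to each pair of congruences satisfying the two conditions. In Section \ref{simple} we use this monoid to realize every such pair by a simple $K$-algebra (Theorem \ref{main}). In Section \ref{graphs} we show that every congruence on $(\N,\cdot)$ also arises from a graph algebra, which gives von Neumann regular examples and C$^*$-algebra examples (Theorem \ref{graphthm}). Section \ref{groups} contains a transitivity theorem for countable abelian groups. We apply it in Section \ref{classifiable} to list the matrix types of the unital classifiable C$^*$-algebras, and of the Kirchberg algebras among them (Theorem \ref{classthm}). These turn out to be intersections of a relation of Braun's kind with a greatest common divisor relation.

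We now fix some terminology. For a ring $L$, possibly without identity, $V(L)$ is the abelian monoid of Murray--von Neumann equivalence classes of idempotent matrices over $L$. In an abelian monoid we write $x\le y$ if $y=x+z$ for some $z$. An element $u$ is an {\it order-unit} if every element is below a multiple of $u$. An {\it atom} is a nonzero element which is not a sum of two nonzero elements.

If $p\in \Mat_k(L)$ is an idempotent whose class $u$ is an order-unit of $V(L)$, we call $R=p\Mat_k(L)p$ the {\it corner of $L$ at $u$}. Equivalent idempotents give isomorphic corners, and $\Mat_n(R)$ is the corner at $nu$. Every idempotent matrix over $L$ is equivalent to one over $R$, and so the inclusion induces an isomorphism $V(R)\cong V(L)$ taking $[1_R]$ to $u$. When $L$ is a C$^*$-algebra we take $p$ to be a projection. Isomorphisms of C$^*$-algebras are understood to be $*$-isomorphisms.

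A directed graph $E$ is {\it row-finite} if each vertex emits finitely many edges; a {\it sink} is a vertex which emits none. The monoid $M_E$ of such a graph is generated by the vertices, subject to the relations $v=\sum_{s(e)=v}r(e)$ for the vertices $v$ which are not sinks. Three algebras are associated with $E$: the Leavitt path algebra $L_K(E)$, the graph C$^*$-algebra $C^*(E)$, and the von Neumann regular algebra $Q_K(E)$ of Ara and Brustenga. Automorphisms of $E$ act on all three. If $L$ is any one of them, then $v\mapsto[v]$ gives an isomorphism $M_E\cong V(L)$; see \cite[Theorems 3.5 and 7.1]{AMP} and \cite[Section 4]{AB}. (The arrows are reversed in \cite{AB}.)

\section{Admissible pairs}\label{pairs}

This section has two aims. We identify the conditions that the two types of a ring must satisfy, and we reduce their realization to a problem about the monoid $V(L)$ (Proposition \ref{criterion}).

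\begin{defis}
For $h,N\in\N$ let
$$\beta_{h,N}=\{(a,b)\mid a=b,\mbox{ or } a,b\ge h \mbox{ and } a\equiv b \ ({\rm mod}\ N)\}.$$
This is the congruence on $(\N,+)$ generated by $(h,h+N)$. The only other congruence on $(\N,+)$ is equality, which we denote by $\beta_{\infty,0}$.

Let $\beta=\beta_{h,N}$ be any one of these, and let $\mu$ be a congruence on $(\N,\cdot)$. We call $(\beta,\mu)$ {\it admissible} if
\begin{enumerate}
\item[(A1)] $\beta\subseteq\mu$, and
\item[(A2)] either $\beta$ is equality, or every $(m,n)\in\mu$ satisfies
$$\gcd(m,N)=\gcd(n,N)\quad\mbox{and}\quad\lceil h/m\rceil=\lceil h/n\rceil .$$
\end{enumerate}
\end{defis}

In either case of (A2) we have, for $(m,n)\in\mu$ and $q\in\Z$,
\begin{equation}\label{adm}
qm\in N\Z\iff qn\in N\Z,\qquad\quad qm\ge h\iff qn\ge h.
\end{equation}
The next observation rests on a computation which goes back to Leavitt \cite{Le}.

\begin{prop}\label{necessary}
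For every ring $R$, the pair $(\bt(R),\mt(R))$ is admissible.
\end{prop}
\begin{proof}
The relation $\mt(R)$ is a congruence because $\Mat_k(\Mat_m(R))\cong\Mat_{km}(R)$, and (A1) follows by taking endomorphism rings. Suppose $\bt(R)=\beta_{h,N}$ is not equality. The free $\Mat_m(R)$-modules of ranks $a$ and $b$ are isomorphic precisely when $R^{am}\cong R^{bm}$. Hence
$$\bt(\Mat_m(R))=\beta_{\lceil h/m\rceil,\,N/\gcd(m,N)}.$$
Since isomorphic rings have the same basis type, (A2) holds.
\end{proof}

The problem discussed in the Introduction therefore takes the following form.

\medskip

\noindent{\bf The Realization Question for matrix types.} Is every admissible pair equal to $(\bt(R),\mt(R))$ for some ring $R$? In particular, is every congruence on $(\N,\cdot)$ a matrix type?

\medskip

Until the end of Section \ref{graphs} we fix an admissible pair $(\beta,\mu)$, with $\beta=\beta_{h,N}$.

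\begin{defi}\label{Y}
Let $\Gamma$ be the free group on the symbols $t_{m,n}$, $(m,n)\in\mu$. We define a graph $Y$ with vertex set $\Gamma$. Each edge $e$ has two {\it ends} $e^-$ and $e^+$, and each end $i$ has a vertex $v(i)$ and a label $d(i)\in\N$.
\begin{enumerate}
\item For $g\in\Gamma$ and $(m,n)\in\mu$ there is a {\it tree edge} $e$. The end $e^-$ is at $g$ and has label $m$, while $e^+$ is at $gt_{m,n}$ and has label $n$.
\item If $\beta$ is not equality, there is also one {\it loop} $e$ at each vertex, with $d(e^-)=h$ and $d(e^+)=h+N$.
\end{enumerate}
The tree edges form the Cayley tree of $\Gamma$, and $\Gamma$ acts on $Y$ by left multiplication, preserving labels. Let $M_Y$ be the abelian monoid with generators $x_g$ ($g\in\Gamma$) and relations
$$d(e^-)\,x_{v(e^-)}=d(e^+)\,x_{v(e^+)}\qquad (e \mbox{ an edge of } Y).$$
Let $G_Y$ be the abelian group with the same presentation.
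\end{defi}

\begin{lem}\label{tree}
Let $a,b\in\N$ and $g,g'\in\Gamma$.
\begin{enumerate}
\item If $ax_g=bx_{g'}$ in $M_Y$, then $(a,b)\in\mu$. Moreover, $ax_g=bx_g$ in $M_Y$ if and only if $(a,b)\in\beta$.
\item Suppose that $\beta$ is equality or that $h=1$. If $ax_g=bx_{g'}$ in $G_Y$, then the same equation holds in $M_Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The loop relation gives $ax_g=bx_g$ whenever $(a,b)\in\beta$.

Root the Cayley tree at $g$. For $w\ne g$, consider the edge joining $w$ to its parent. Let $m_w$ be its label at the parent and $n_w$ its label at $w$, so that $(m_w,n_w)\in\mu$. Given integers $q_w$ ($w\neq g$), almost all zero, put $r_g=a$, put $r_w=q_wn_w$ for $w\ne g$, and set
\begin{equation}\label{flow}
c(w)=r_w-\sum_{w' \text{ a child of } w}q_{w'}m_{w'}.
\end{equation}
Then $\sum_w c(w)x_w$ is the result of starting from $ax_g$ and applying the relation of the edge above each $w$ a net number $q_w$ of times.

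Suppose $ax_g=bx_{g'}$ in $G_Y$. Then the $q_w$ can be chosen so that, modulo $N$, we have $c(g')\equiv b$ and $c(w)\equiv0$ for $w\ne g'$. Let $g=w_0,w_1,\dots,w_k=g'$ be the geodesic from $g$ to $g'$. If $w$ is off the geodesic, then so are its children. Descending induction on the distance from $g$, using (\ref{adm}) and (\ref{flow}), gives $q_wn_w\equiv q_wm_w\equiv0$ for all such $w$. Writing $q_j,m_j,n_j$ for the data at $w_j$, we are left with
\begin{equation}\label{chain}
a\equiv q_1m_1,\quad q_1n_1\equiv q_2m_2,\quad\dots,\quad q_kn_k\equiv b\pmod N,
\end{equation}
which for $k=0$ reads $a\equiv b$.

If $N=0$ these are equalities, and so all $q_j$ are positive. If $N>0$ and $a,b\ge h$, we add multiples of $N$ to arrange that all $q_j\ge h$. In both cases each congruence in (\ref{chain}) is an instance of $\beta$, while $(q_jm_j,q_jn_j)\in\mu$. Hence $(a,b)\in\mu$, and $(a,b)\in\beta$ if $k=0$. The same chain shows that $ax_g=bx_{g'}$ in $M_Y$. This proves (2), and it proves (1) in these two cases.

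By symmetry, it remains to prove (1) when $N>0$ and $a<h$. Consider a word $\sum c(w)x_w$ in the free abelian monoid which is reached from $ax_g$ by tree relations alone. It has the form (\ref{flow}) with all $c(w)\ge0$, and descending induction shows that all $q_w\ge0$. If $r_w<h$ and $w'$ is a child of $w$, then $q_{w'}m_{w'}\le r_w<h$, so $r_{w'}<h$ by (\ref{adm}). As $r_g=a<h$, we get $c(w)\le r_w<h$ for all $w$. Thus no loop relation can be applied to such a word. Any equation $ax_g=bx_{g'}$ in $M_Y$ therefore follows from the tree relations, and we finish by applying the case $N=0$ to the pair $(\beta_{\infty,0},\mu)$.
\end{proof}

\begin{prop}\label{criterion}
Let $\Gamma$ act by automorphisms on a ring or C$^*$-algebra $L$, and let $u$ be an order-unit of $V(L)$. Assume that
\begin{enumerate}
\item every automorphism of the monoid $V(L)$ maps $u$ into the orbit $\Gamma u$, and
\item for $a,b\in\N$ and $g\in\Gamma$, we have $au=b(gu)$ in $V(L)$ if and only if $ax_1=bx_g$ in $M_Y$.
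\end{enumerate}
Then the corner $R$ of $L$ at $u$ has $\bt(R)=\beta$ and $\mt(R)=\mu$.
\end{prop}
\begin{proof}
We have $R^a\cong R^b$ exactly when $au=bu$, so $\bt(R)=\beta$ by Lemma \ref{tree}. If $(m,n)\in\mu$, then $mu=t_{m,n}(nu)$. The automorphism $t_{m,n}$ of $L$ therefore carries a corner at $nu$ onto a corner at $mu$, and $\Mat_n(R)\cong\Mat_m(R)$.

Conversely, an isomorphism $\Mat_n(R)\to\Mat_m(R)$ induces an automorphism of $V(L)$ taking $nu$ to $mu$. By (1) we get $mu=n(gu)$ for some $g$, and then $(m,n)\in\mu$ by (2) and Lemma \ref{tree}.
\end{proof}

\section{Realization: the general result}\label{simple}

In this section we answer The Realization Question. The standard way to prescribe $V(L)$ is by Bergman's universal constructions \cite{Be2}. We need the underlying theorem on coproducts \cite[Section 2, in particular Corollaries 2.6 and 2.8]{Be1}:

\smallskip

\noindent{\it If $D$ is a semisimple artinian ring which is a unital subring of both $A$ and $A'$, then $V(A\sqcup_DA')$ is the pushout of the maps $V(A)\leftarrow V(D)\to V(A')$.}

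\smallskip

To obtain a simple ring we form the coproduct over fixed fields of a generalized Baumslag--Solitar group. Simplicity then follows much as it does for the skew group ring of a faithful action on a field.

\begin{theor}\label{main}
A pair $(\beta,\mu)$ consists of the basis type and the matrix type of a ring if and only if it is admissible. For any field $K$, the ring may be chosen to be a simple $K$-algebra.
\end{theor}
\begin{proof}
Necessity is Proposition \ref{necessary}. The construction of the ring takes five steps. Let $I$ be the set of all vertices and all ends of $Y$, and put $v(g)=g$ for a vertex $g$.

\medskip

{\bf Step 1.} We construct a group and a system of fields. Let $\Pi$ be the group with a generator $a_g$ for each vertex and a generator $s_e$ for each edge. For an end $i$ write $a_i=a_{v(i)}^{2d(i)}$. The relations of $\Pi$ are
$$s_ea_{e^-}s_e^{-1}=a_{e^+} \mbox{ for all edges } e,\qquad s_e=1\mbox{ for tree edges } e.$$
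Each $a_g$ has infinite order. Indeed, choose $\ell_g\in\Q_+$ with $d(e^-)\ell_{v(e^-)}=d(e^+)\ell_{v(e^+)}$ for all tree edges. Then $\Pi$ acts on $\Q$, with $a_g$ translating by $\ell_g$, and with $s_e$ multiplying by $(h+N)/h$ when $e$ is a loop.

Let $\mathcal C$ be the set of cyclic subgroups of $\Pi$ commensurable with $\langle a_1\rangle$. It is closed under finite intersections. The relations show that it contains every $\langle a_i\rangle$ and that it is stable under conjugation.

Let $\Omega$ be the field of rational functions over $K$ in variables $\xi_x$, one for each left coset $x$ of each member of $\mathcal C$. The group $\Pi$ acts on $\Omega$ by $\pi(\xi_x)=\xi_{\pi x}$, and each element of $\Omega$ is fixed by some member of $\mathcal C$. If $C'\subseteq C$ are in $\mathcal C$, then the finite group $C/C'$ acts faithfully on $\Omega^{C'}$, because the stabilizer of $\xi_{C'}$ is $C'$. So $\Omega^{C'}/\Omega^C$ is Galois with group $C/C'$. For $i\in I$ let $F_i$ be the fixed field of $a_i$. For each end $i$ and each edge $e$ we then have
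$$[F_i:F_{v(i)}]=2d(i),\qquad s_e(F_{e^-})=F_{e^+}.$$

\medskip

{\bf Step 2.} We define the ring. Let
$$A=\bigoplus_{g\in\Gamma}\ \bigoplus_{v(i)=v(j)=g}\Hom_{F_g}(F_i,F_j).$$
The product is composition when the indices match, and is zero otherwise. We regard $F_i$ as the ring of multiplication operators in the $(i,i)$ summand, and write $1_i$ for its identity. Let $L$ be the $K$-algebra obtained from $A$ by freely adjoining, for each edge $e$, elements $\theta_e=1_{e^+}\theta_e1_{e^-}$ and $\theta_e^*=1_{e^-}\theta_e^*1_{e^+}$ subject to
$$\theta_e^*\theta_e=1_{e^-},\qquad\theta_e\theta_e^*=1_{e^+},\qquad\theta_e\lambda=s_e(\lambda)\theta_e\quad(\lambda\in F_{e^-}).$$
The action of $\Gamma$ on $Y$ induces an action on $\Pi$, and hence on the cosets $x$ and on $\Omega$. We have $g(F_i)=F_{gi}$, and $gs_e=s_{ge}g$ on $\Omega$. So $\Gamma$ acts on $L$, with $g(1_i)=1_{gi}$.

\medskip

{\bf Step 3.} We claim that $V(L)$ has generators $y_g=[1_g]$ and defining relations
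\begin{equation}\label{double}
2d(e^-)\,y_{v(e^-)}=2d(e^+)\,y_{v(e^+)}\qquad (e \mbox{ an edge of } Y).
\end{equation}
For a finite subgraph $Y'$, define $A_{Y'}$ and $L_{Y'}$ as in Step 2, with the same fields but using only the vertices and edges of $Y'$. Then $L=\varinjlim L_{Y'}$. Since $V$ preserves direct limits, it is enough to prove the corresponding claim for $L_{Y'}$.

Let $D=\prod_iF_i$, the product being over the vertices and ends of $Y'$. Put
$$A'=\prod_gF_g\times\prod_e\Mat_2(F_{e^-}),$$
with $g$ and $e$ in $Y'$. Embed $D$ diagonally in $A'$, using $s_e^{-1}$ on $F_{e^+}$. Taking $\theta_e,\theta_e^*$ as the off-diagonal matrix units identifies $L_{Y'}$ with $A_{Y'}\sqcup_DA'$.

The ring $A_{Y'}$ is a product of matrix rings over the fields $F_g$. So $V(A_{Y'})$ is free on the $y_g$, and $[1_i]=2d(i)y_{v(i)}$ for each end $i$. The map $V(D)\to V(A')$ is the surjection of free abelian monoids which identifies $[1_{e^-}]$ with $[1_{e^+}]$ for each $e$. The claim now follows from Bergman's theorem.

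\medskip

{\bf Step 4.} We apply Proposition \ref{criterion} to $u=2y_1$, which is an order-unit since $Y$ is connected. Both sides of each relation (\ref{double}) are words of length at least two. Hence the atoms of $V(L)$ are exactly the $y_g$. Every automorphism permutes them, which gives hypothesis (1).

Applying a relation (\ref{double}) to a word with even coefficients amounts to applying a relation of $M_Y$ to half of that word. So $x_g\mapsto2y_g$ embeds $M_Y$ in $V(L)$, which gives hypothesis (2). Let $p=1_g$, where $g$ is the identity element of $\Gamma$. We have shown that
$$R=\Mat_2(pLp)$$
has basis type $\beta$ and matrix type $\mu$.

\medskip

{\bf Step 5.} It remains to show that $pLp$ is simple. By a {\it system} we mean a family of $F_g$-vector spaces $W_g$ ($g\in\Gamma$), together with $s_e$-semilinear bijections
$$\theta_e:F_{e^-}\otimes_{F_{v(e^-)}}W_{v(e^-)}\longrightarrow F_{e^+}\otimes_{F_{v(e^+)}}W_{v(e^+)}.$$
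By Morita theory, a left $A$-module $X$ with $AX=X$ amounts to the family of spaces $W_g=1_gX$, and $1_iX\cong F_i\otimes W_{v(i)}$. So the category of left $L$-modules $X$ with $LX=X$ is equivalent to the category of systems.

By a {\it smooth module} we mean an $\Omega$-vector space $W$ with a semilinear action of $\Pi$, in which each vector is fixed by a member of $\mathcal C$. For $C'\subseteq C$ in $\mathcal C$, Galois descent gives $\Omega^{C'}\otimes_{\Omega^C}W^C\cong W^{C'}$. Taking the union over $C'$ gives $\Omega\otimes_{\Omega^C}W^C\cong W$. In particular the spaces $W_g=W^{\langle a_g\rangle}$, with $\theta_e$ given by the action of $s_e$, form a system.

Conversely, given a system, let $a_g$ act on $\Omega\otimes_{F_g}W_g$ through the first factor. Each $\theta_e$ extends to an $s_e$-semilinear bijection between two of these spaces, which intertwines $a_{e^-}$ with $a_{e^+}$. For tree edges these bijections are $\Omega$-linear, and we use them to identify all the spaces. For loops they define the action of $s_e$. The relations of $\Pi$ hold, and the result is a smooth module. By descent, the two constructions are mutually inverse up to natural isomorphism.

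Let $P$ be the smooth module with $\Omega$-basis $\{[x]\mid x\in\Pi/\langle a_1\rangle\}$, where $\pi[x]=[\pi x]$. It represents the functor $W\mapsto W^{\langle a_1\rangle}$, while $Lp$ represents $X\mapsto pX$. So $P$ and $Lp$ correspond under our equivalences.

The $\Omega$-linear map $[x]\mapsto\xi_x[x]$ is an endomorphism of $P$, and it is diagonal with distinct eigenvalues. A nonzero submodule invariant under it therefore contains some $[x]$, and so equals $P$. Hence the only nonzero submodule of $Lp$ invariant under all endomorphisms is $Lp$ itself. If $J$ is a nonzero ideal of $pLp$, then $LJ$ is such a submodule. Thus $LJ=Lp$, and $J=pLJ=pLp$.
\end{proof}

Since $(\beta_{\infty,0},\mu)$ is always admissible, we obtain the following.

\begin{corol}
The matrix types of rings are exactly the congruences on $(\N,\cdot)$. Each one is realized by a simple $K$-algebra with Invariant Basis Number.
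\end{corol}

\begin{exems}\label{examples}
(1) The partition $\{1\},\{2,3,4,\dots\}$ is a congruence. So there is a simple ring $R$ such that the rings $\Mat_n(R)$, $n\ge2$, are all isomorphic to one another, but not to $R$.

(2) The pair $(\beta_{1,3},\beta_{1,3})$ is admissible. So there is a simple ring with $R\cong R^4$ and $R\not\cong\Mat_2(R)$. The Leavitt algebra with this basis type is isomorphic to its $2\times2$ matrix ring \cite{AAP}.

(3) The pair $(\beta_{1,2},\N\times\N)$ satisfies (A1) but not (A2). Thus Braun's suggestion fails as stated, and Theorem \ref{main} shows that (A2) is the only correction needed.
\end{exems}

\section{Graph algebras}\label{graphs}

We next realize matrix types by the algebras of a graph. Graph monoids are separative \cite[Theorem 6.3]{AMP}, so in them $hu=(h+N)u$ implies $u=(1+N)u$. The restriction on $\beta$ in the following theorem is therefore unavoidable. The atoms used for rigidity will now be the sinks.

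\begin{theor}\label{graphthm}
Let $(\beta,\mu)$ be admissible, where $\beta$ is equality or $h=1$. Then there are a countable row-finite graph $E$ and an order-unit $u\in M_E$ such that the corners of $L_K(E)$, $Q_K(E)$ and $C^*(E)$ at $u$ all have basis type $\beta$ and matrix type $\mu$.

In particular, every congruence on $(\N,\cdot)$ is the matrix type of a von Neumann regular $K$-algebra, and of a unital separable nuclear C$^*$-algebra.
\end{theor}
\begin{proof}
The graph $E$ has vertices $x_g$, $\bar x_g$, $c_{g,j}$ ($g\in\Gamma$, $j\in\N$), and a vertex $z_e$ for each edge $e$ of $Y$. The group $\Gamma$ permutes them through its action on $Y$. Let $w_1,w_2,\dots$ list the vertices of the forms $x_g$, $\bar x_g$, $z_e$ and $c_{g,1}$. The $x_g$ are sinks, and the edges leaving the other vertices are specified by the relations of $M_E$:
\begin{align*}
\bar x_g&=2\bar x_g+x_g,\\
z_e&=z_e+d(e^-)\,x_{v(e^-)}+d(e^+)\,\bar x_{v(e^+)},\\
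c_{g,j}&=2c_{g,j}+c_{g,j+1}+gw_j.
\end{align*}
These relations are permuted by $\Gamma$, so $\Gamma$ acts on $E$.

Every vertex is below $c=c_{1,1}$, and $c=2c+c'$ for some $c'$. The element $o=c+c'$ satisfies $c\le o$ and $2o=o$, so every element of $M_E$ is below $o$. If $o'$ is another idempotent element above everything, then $o=o+o'=o'$. Hence every automorphism of $M_E$ fixes $o$. Put $u=o+x_1$.

The atoms of $M_E$ are exactly the sinks: no relation applies to the empty word or to a single sink, and every other vertex is a sum of at least two vertices. So every automorphism sends $u$ to some $o+x_g=gu$. This is hypothesis (1) of Proposition \ref{criterion}.

In the Grothendieck group of $M_E$ we have $\bar x_g=-x_g$, and so the $x_g$ satisfy the relations of $M_Y$ there. Thus if $ax_1=bx_g$ in $M_Y$, then $ax_1+f=bx_g+f$ for some $f\in M_E$. As $f\le o$ and $2o=o$, this gives $au=b(gu)$.

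For the converse, define $\phi:M_E\to G_Y$ by
$$\phi(x_g)=x_g,\qquad\phi(\bar x_g)=-x_g,\qquad\phi(z_e)=\phi(c_{g,1})=0,$$
and recursively $\phi(c_{g,j+1})=-\phi(c_{g,j})-\phi(gw_j)$. This respects the relations, and $\phi(o)=0$. So $au=b(gu)$ implies $ax_1=bx_g$ in $G_Y$, and hence in $M_Y$ by Lemma \ref{tree}(2). Proposition \ref{criterion} now applies to each of the three algebras.

For the last statement, note that regularity, separability and nuclearity all pass to matrix rings and to corners.
\end{proof}

\section{Automorphisms of countable abelian groups}\label{groups}

Both constructions above use atoms to exclude unwanted isomorphisms. For algebras classified by $K$-theory and traces this device is not available, and we need instead to know which elements of a countable abelian group lie in the same automorphism orbit. For countable primary groups, and for countable groups of torsion-free rank one, orbits are studied through heights; see \cite{KM,Me}. Theorem \ref{transitive} treats groups of arbitrary rank, for elements which agree modulo torsion.

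\begin{defis}
Let $X$ be a module over the $p$-adic integers $\Z_p$. Put $X_0=X$ and $X_{\sigma+1}=pX_\sigma$, and take intersections at limit ordinals. The chain stabilizes at a submodule $X_\infty=pX_\infty$. The {\it height} $|x|$ is $\sigma$ if $x\in X_\sigma\setminus X_{\sigma+1}$, and is $\infty$ if $x\in X_\infty$.

A {\it partial automorphism} of $X$ is an isomorphism $f:A\to B$ between finitely generated submodules such that, for all $a\in A$, we have $|f(a)|=|a|$ and $f(a)-a$ is torsion. Heights are always computed in $X$.
\end{defis}

The first of our two extension lemmas is essentially the argument of Kaplansky and Mackey \cite{KM}.

\begin{lem}\label{ext1}
Let $f:A\to B$ be a partial automorphism of $X$, and suppose $pz\in A$. Then $f$ extends to a partial automorphism defined on $A+\Z_pz$.
\end{lem}
\begin{proof}
We may assume $z\notin A$. Each set $\{a\in A\mid z+a\in X_\sigma\}$ is empty or a coset of a submodule, so it is closed in the compact module $A$. Hence $z+A$ contains an element of largest height $\sigma\le\infty$, and we take $z$ to be this element. Then $|a+jz|=\min(|a|,\sigma)$ for $a\in A$ and units $j\in\Z_p$.

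Put $X^+=X_{\sigma+1}$ if $\sigma\ne\infty$, and $X^+=0$ if $\sigma=\infty$. Thus $z\notin A+X^+$. It is enough to find
$$w\in X_\sigma\quad\mbox{with}\quad pw=f(pz)\quad\mbox{and}\quad w\notin B+X^+.$$
Indeed, $z\mapsto w$ then extends $f$ to an isomorphism onto $B+\Z_pw$. It preserves heights, since $|b+jw|=\min(|b|,\sigma)$ for $b\in B$ and units $j$. Also $w-z$ is torsion, since $p(w-z)$ is.

Use bars for images in $X_\sigma/X^+$. Let $\bar A$, $\bar B$ and $U$ be the images of $A\cap X_\sigma$, $B\cap X_\sigma$ and $\{x\in X_\sigma\mid px=0\}$. For $x\in X_\sigma$ we have $\bar x\in U$ if and only if $px\in pX^+$. The maps $f$ and $f^{-1}$ preserve membership in $X_\sigma$, $pX_\sigma$, $X^+$ and $pX^+$. So $f$ induces an isomorphism $\bar A\to\bar B$ carrying $\bar A\cap U$ onto $\bar B\cap U$. These two groups are finite, being finitely generated modules killed by $p$.

The equation $pw=f(pz)$ has solutions $w\in X_\sigma$. Suppose that all of them have $\bar w\in\bar B$. Taking differences gives $U\subseteq\bar B$, and then $U\subseteq\bar A$ by counting. Fix a solution $w$, and choose $a\in A\cap X_\sigma$ with $w-f(a)\in X^+$. Then $f(pz-pa)\in pX^+$, so $p(z-a)\in pX^+$. Hence $\bar z-\bar a\in U\subseteq\bar A$, contradicting $z\notin A+X^+$.
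\end{proof}

\begin{lem}\label{ext2}
Let $f:A\to B$ be a partial automorphism of $X$, and suppose that no $p^kz$ lies in $A$. Then, for large $k$, the map $f$ extends to a partial automorphism of $X$ which is defined on $A\oplus\Z_pp^kz$ and fixes $p^kz$.
\end{lem}
\begin{proof}
The map $a\mapsto f(a)-a$ has finite image, so its kernel $A_0$ has finite index in both $A$ and $B$. In particular no $p^kz$ lies in $B$, and the proposed extension is an isomorphism onto $B\oplus\Z_pp^kz$. Only heights need to be checked.

Let $a$ be one of finitely many coset representatives for $A_0$ in $A$. Put $b=f(a)$ and $\sigma=|b-a|$. We must show, for large $k$, that
\begin{equation}\label{heights}
|a+x|=|b+x|\qquad\mbox{for all } x\in A_0+\Z_pp^kz.
\end{equation}
This is clear if $\sigma=\infty$, so let $\sigma$ be an ordinal. For $x\in A_0$ the two heights agree, and they cannot exceed $\sigma$. Thus $a$ and $b$ have nonzero images in $X/(A_0+X_{\sigma+1})$. Apply Krull's intersection theorem to the module generated by the images of $a$, $b$ and $z$. For large $k$ it gives
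$$a,b\notin A_0+\Z_pp^kz+X_{\sigma+1}.$$
So both heights in (\ref{heights}) are at most $\sigma$. If either is smaller than $\sigma=|b-a|$, then they are equal. Otherwise both are $\sigma$.
\end{proof}

For an abelian group $G$ and $x\in G$, write $x_p=x\otimes1\in G\otimes\Z_p$. Since $\Z_p$ is flat, the torsion submodule of $G\otimes\Z_p$ is the $p$-primary torsion subgroup $T_p$ of $G$. We say that $x$ and $y$ {\it have the same heights} if $|p^kx_p|=|p^ky_p|$ for all primes $p$ and all $k\ge0$.

\begin{theor}\label{transitive}
Let $G$ be a countable abelian group. Suppose that $x,y\in G$ have the same order and the same heights, and that $y-x$ is torsion. Then $G$ has an automorphism which sends $x$ to $y$ and induces the identity modulo torsion.
\end{theor}
\begin{proof}
Fix a prime $p$ dividing the order of $y-x$. The assignment $x_p\mapsto y_p$ defines a partial automorphism of the countably generated module $X=G\otimes\Z_p$. By Lemmas \ref{ext1} and \ref{ext2}, any given element can be brought into the domain of a partial automorphism. By passing to inverses, it can also be brought into the range. Alternating these steps along a generating sequence, we obtain an automorphism $1+\phi$ of $X$ with $x_p\mapsto y_p$ and $\phi(X)\subseteq T_p$. Its inverse is $1+\psi$ with $\psi(X)\subseteq T_p$.

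Now $\alpha_p(g)=g+\phi(g_p)$ is an automorphism of $G$, with inverse $g\mapsto g+\psi(g_p)$. It adds the $p$-component of $y-x$ to $x$, and it fixes $T_\ell$ pointwise for $\ell\ne p$. The composite of the finitely many $\alpha_p$ is the required automorphism.
\end{proof}

\begin{defi}
A {\it supernatural number} is a formal product $\bN=\prod_pp^{e_p}$ with $e_p\in\{0,1,\dots,\infty\}$. It is {\it infinite} if it is not a positive integer. We put $\gcd(m,\bN)=\prod_p p^{\min(v_p(m),e_p)}$, where $v_p$ is the $p$-adic valuation. For $u\in G$ of infinite order, $\bN(u)$ is the supernatural number with exponents
$$e_p=\inf\{k\ge 0 : |p^ku_p|=\infty\}.$$
\end{defi}

\begin{lem}\label{supernatural}
Let $u\in G$ have infinite order.
\begin{enumerate}
\item The elements $mu$ and $nu$ have the same heights if and only if $\gcd(m,\bN(u))=\gcd(n,\bN(u))$.
\item If $\bN(u)=N$ is finite, then $Nu$ lies in a direct summand of $G$ isomorphic to $\Q$.
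\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $|p^k(mu)_p|=|p^{k+v_p(m)}u_p|$. The sequence $|p^ku_p|$ increases strictly up to $k=e_p$, and is constant from then on.

(2) The subgroup $D=\{g\in G: |g_p|=\infty\mbox{ for all }p\}$ contains $Nu$, so it suffices to show that $D$ is divisible. Let $g\in D$, and write $g_p=py$ with $|y|=\infty$. Since $G/pG\cong(G\otimes\Z_p)/p(G\otimes\Z_p)$, we have $g=pg'$ for some $g'\in G$. Then $y-g'_p$ is killed by $p$ and so lies in $T_p$. After adding it to $g'$ we have $g'_p=y$. For $\ell\ne p$, the element $g'_\ell=p^{-1}g_\ell$ also has infinite height. Hence $g'\in D$.
\end{proof}

\section{The classifiable case}\label{classifiable}

We call a C$^*$-algebra {\it classifiable} if it is unital, simple, separable, nuclear and $\mathcal Z$-stable, and satisfies the Universal Coefficient Theorem. Those without tracial states are the unital UCT Kirchberg algebras; here we simply call them {\it Kirchberg algebras}. We write $T(A)$ for the set of tracial states of $A$, and also use $\tau\in T(A)$ to denote the induced map $K_0(A)\to\mathbb R$. We rely on two results.

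\begin{enumerate}
\item[(C1)] Classifiable algebras are determined up to isomorphism by $K_0$, the class of the identity, $K_1$, the simplex $T$, and the pairing between $T$ and $K_0$. In the traceless case this is the Kirchberg--Phillips theorem \cite{Ph}. For the general case, which is the work of many authors, see \cite[Theorem A]{CGSTW}.
\item[(C2)] Let $G$ be a countable abelian group and $u\in G$. Then $(G,u)\cong(K_0(A),[1])$ for some Kirchberg algebra $A$ \cite{Ro,ER}. If $\rho:G\to\mathbb R$ is a homomorphism with $\rho(u)=1$, then $(G,u,\rho)\cong(K_0(A),[1],\tau)$ for some classifiable $A$ with a unique tracial state $\tau$ (\cite{El}; see also \cite{CGSTW}).
\end{enumerate}

Let $A$ be classifiable and $u=[1]$. By (C1), $(m,n)\in\mt(A)$ if and only if there are an automorphism $\alpha$ of $K_0(A)$ and an affine homeomorphism $\gamma$ of $T(A)$ with
\begin{equation}\label{elliott}
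\alpha(mu)=nu,\qquad\tau\circ\alpha=\tfrac nm\,\gamma(\tau)\quad\mbox{for all }\tau\in T(A).
\end{equation}

\begin{defi}
For a subgroup $H$ of $\Q_+$ and a supernatural number $\bN$, put
$$\mu(H,\bN)=\{(m,n)\mid n/m\in H\ \mbox{ and }\ \gcd(m,\bN)=\gcd(n,\bN)\}.$$
We also put $H(A)=\{n/m\mid(m,n)\in\mt(A)\}$. This is a subgroup of $\Q_+$, since $\mt(A)$ is a congruence.
\end{defi}

For finitely generated $K_0$, the group-theoretic content of part (1) below is \cite[Lemma 1]{AS}.

\begin{prop}\label{compute}
Let $A$ be classifiable, and let $u=[1]\in K_0(A)$.
\begin{enumerate}
\item If $u$ has finite order $N$, then $\mt(A)=\mu(\Q_+,N)$.
\item If $u$ has infinite order, then $\mt(A)=\mu(H(A),\bN(u))$.
\item If $A$ is a Kirchberg algebra, $u$ has infinite order, and $\bN(u)$ is finite, then $H(A)=\Q_+$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Here $T(A)$ is empty. The elements $mu$ and $nu$ have the same order exactly when $\gcd(m,N)=\gcd(n,N)$. In that case each is a multiple of the other, so they have the same heights, and Theorem \ref{transitive} provides $\alpha$.

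(2) Automorphisms preserve heights, so $\mt(A)\subseteq\mu(H(A),\bN(u))$ by Lemma \ref{supernatural}(1). Let $(m,n)\in\mu(H(A),\bN(u))$. Then $(km,kn)\in\mt(A)$ for some $k$; let $\alpha,\gamma$ satisfy (\ref{elliott}) for this pair. The elements $\alpha(mu)$ and $nu$ have infinite order and differ by a torsion element. They have the same heights by Lemma \ref{supernatural}(1). Theorem \ref{transitive} gives an automorphism $\alpha'$ with $\alpha'\alpha(mu)=nu$ which is the identity modulo torsion. Since traces vanish on torsion, $\alpha'\alpha$ and $\gamma$ satisfy (\ref{elliott}) for $(m,n)$.

(3) Let $N=\bN(u)$. Multiplying by $n/m$ on the summand given by Lemma \ref{supernatural}(2), and fixing a complement, sends $mNu$ to $nNu$. So $(mN,nN)\in\mt(A)$ for all $m,n$.
\end{proof}

For the converse we must construct groups. Fix $H$ and $\bN=\prod p^{e_p}$. If $e_p=\infty$, then every $(m,n)\in\mu(H,\bN)$ has $v_p(m)=v_p(n)$. So, without changing $\mu(H,\bN)$, we may shrink $H$ and assume that
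\begin{equation}\label{normal}
v_p(r)=0\quad\mbox{whenever } r\in H\mbox{ and }e_p=\infty.
\end{equation}
Let $O_p=\Z/p^{e_p}\Z$ if $e_p<\infty$, let $O_p=\Z_p$ otherwise, and put $O=\prod_pO_p$. The torsion subgroup of $O$ is countable, and $O=\Z+kO$ for all $k\in\N$.

Choose pairwise disjoint nonempty sets of primes $S_a$, indexed by $a\in H\cup\{0,\infty\}$. If $\bN$ is infinite, we can and do arrange that $O'=\prod_{p\in S_0}O_p$ is infinite. Then $O'\otimes\Q$ is uncountable, and we choose $\eta\in O\otimes\Q$ whose image $\eta'$ in $O'\otimes\Q$ is not rational. If $\bN$ is finite, then $O\otimes\Q=0$ and we put $\eta=0$.

As in Braun's argument \cite{Br}, we need a group whose only automorphisms are given by $\pm H$. We build one by the familiar method of distinguished subgroups (compare \cite{Co}). Let $\Lambda=\Z[H]$ be the group ring, with basis $\{[r]\mid r\in H\}$. In $\Lambda^2$ put
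$$\Lambda_0=\Lambda\oplus0,\qquad\Lambda_\infty=0\oplus\Lambda,\qquad\Lambda_r=\{(x,[r]x)\mid x\in\Lambda\}\quad(r\in H),$$
and let
$$C=\sum_a\Z[S_a^{-1}]\,\Lambda_a\subseteq\Q[H]^2.$$

\begin{lem}\label{rigid}
The automorphisms of the group $C$ are the multiplications by $\pm[r]$, $r\in H$.
\end{lem}
\begin{proof}
These multiplications are clearly automorphisms. Each $\Lambda_a$ has a nonzero free complement in $\Lambda^2$. So for $p\in S_a$ the localization $C_{(p)}$ is the direct sum of $\Q\Lambda_a$ and a nonzero free $\Z_{(p)}$-module. For all other primes it is free.

An automorphism of $C$ extends to $\Q[H]^2$ and preserves the divisible part of each $C_{(p)}$, so it preserves each $\Q\Lambda_a$. The cases $a=0,\infty,1$ show that it has the form $\phi\oplus\phi$. The remaining cases show that $\phi$ commutes with all $[r]$, so $\phi$ is multiplication by a unit of $\Q[H]$. As $H$ is free abelian, this unit is $q[r]$ with $q\in\Q$. Then $qC_{(p)}=C_{(p)}$ for every $p$, which forces $q=\pm1$.
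\end{proof}

Let $\lambda:C\to\Q$ be projection to the first coordinate, followed by the $\Q$-linear map $[r]\mapsto r$. Thus $\lambda([r]c)=r\lambda(c)$. Define
$$G=\{(q,\xi,c)\in\Q\times O\times C\mid\xi\otimes1=q+\lambda(c)\eta\ \mbox{ in }O\otimes\Q\},$$
$$u=(1,1,0),\qquad\rho(q,\xi,c)=q+\sqrt2\,\lambda(c).$$
The group $G$ is countable, because $q$ and $c$ determine $\xi$ up to torsion.

\begin{prop}\label{model}
The triple $(G,u,\rho)$ has the following properties.
\begin{enumerate}
\item $\bN(u)=\bN$.
\item If $n/m\in H$, then there are $k\in\N$ and an automorphism $\alpha$ of $G$ with $\alpha(kmu)=knu$ and $\rho\alpha=\frac nm\rho$.
\item Let $\alpha$ be an automorphism of $G$ with $\alpha(mu)=nu$. If $\rho\alpha=\frac nm\rho$, or if $\bN$ is infinite, then $n/m\in H$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $O=\Z+kO$ for all $k$, we have $O\otimes\Q=\Q+O\otimes1$. So the projection $G\to C$ is onto. Let $P$ be its kernel. The group $P/\Z u$ is torsion. It is also divisible: if $(q,\xi,0)\in P$ and $\xi=j+k\xi'$ with $j\in\Z$, then $((q-j)/k,\xi',0)\in P$.

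(1) The projection $G\to O_p$ induces a $\Z_p$-linear map $G\otimes\Z_p\to O_p$ sending $u_p$ to $1$. No nonzero element of $O_p$ has height $\infty$, so $|p^ku_p|\ne\infty$ for $k<e_p$. If $e_p<\infty$, then the elements of $P$ whose $O_p$-coordinate is zero form a $p$-divisible subgroup containing $p^{e_p}u$. So $|p^{e_p}u_p|=\infty$.

(2) Let $r=n/m$. Let $\tilde r$ be the unit of $O$ whose coordinate at $p$ is $r$ if $v_p(r)=0$, and is $1$ otherwise. By (\ref{normal}), the finitely many exceptional rings $O_p$ are finite, so $\tilde r\otimes1=r$. Therefore
$$\alpha(q,\xi,c)=(rq,\tilde r\xi,[r]c)$$
is an automorphism of $G$. It satisfies $\rho\alpha=r\rho$, and $\alpha(mu)-nu$ is torsion.

(3) As $C$ is torsion-free, $P$ consists of the elements having a positive multiple in $\Z u$. Hence $\alpha(P)=P$. By Lemma \ref{rigid}, $\alpha$ acts on $C=G/P$ as $\varepsilon[r]$, with $\varepsilon=\pm1$ and $r\in H$. It suffices to show that $\varepsilon r=n/m$. If $\rho\alpha=\frac nm\rho$, this follows by comparing coefficients of $\sqrt2$.

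Suppose instead that $\bN$ is infinite. Let $\pi:G\to O'$ be the projection, and put $\omega=\pi\alpha(u)$, so that $m\omega=n$. Let $G_0$ be the preimage in $G$ of $\Z[S_0^{-1}]\Lambda_0$. For $p\in S_0$ the group $G_0/\Z u$ is $p$-divisible, so it has no nonzero homomorphism to $O_p$. The map $\pi\alpha-\omega\pi$ vanishes at $u$, and therefore vanishes on $G_0$.

Evaluate this map at an element $(q,\xi,c)\in G_0$ with $\lambda(c)=1$, and work in $(O'\otimes\Q)/\Q$. We get $(\varepsilon r-n/m)\eta'\in\Q$. Since $\eta'\notin\Q$, we conclude that $\varepsilon r=n/m$.
\end{proof}

The pieces can now be assembled.

\begin{theor}\label{classthm}
\mbox{}
\begin{enumerate}
\item The matrix types of classifiable C$^*$-algebras are exactly the relations $\mu(H,\bN)$, where $H$ is a subgroup of $\Q_+$ and $\bN$ is a supernatural number. Each one is realized by an algebra with a unique tracial state.
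\item The matrix types of Kirchberg algebras are exactly the relations $\mu(H,\bN)$ in which $\bN$ is infinite or $H=\Q_+$.
\end{enumerate}
\end{theor}
\begin{proof}
By Proposition \ref{compute}, no other relations occur. Given $H$ and $\bN$, arrange (\ref{normal}) and form $(G,u,\rho)$ as above. Let $A$ be an algebra with a unique tracial state provided by (C2). By (\ref{elliott}) and Proposition \ref{model} we have $H(A)=H$ and $\bN(u)=\bN$. So $\mt(A)=\mu(H,\bN)$ by Proposition \ref{compute}(2).

If $\bN$ is infinite, the same argument applies to a Kirchberg algebra with $(K_0,[1])\cong(G,u)$. Finally, for finite $N$, Proposition \ref{compute}(1) shows that $\mu(\Q_+,N)$ is the matrix type of the Cuntz algebra $\mathcal O_{N+1}$.
\end{proof}

\begin{exems}
(1) Suppose that $A$ is classifiable and that $\Mat_2(A)\cong\Mat_3(A)\cong\Mat_4(A)$. Write $\mt(A)=\mu(H,\bN)$. Then $2\in H$, and $2$ does not divide $\bN$. Hence $A\cong\Mat_2(A)$. In particular, the congruence in Examples \ref{examples}(1) is not the matrix type of any classifiable algebra.

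(2) The relation ``$mn$ is a square'' is the matrix type of a classifiable algebra, but not of a Kirchberg algebra. Indeed, it contains $(1,p^2)$ for every prime $p$. So any expression of it as $\mu(H,\bN)$ has $\bN=1$, and then $H\ne\Q_+$.
\end{exems}

Two questions remain beyond the reach of these arguments. First, the C$^*$-algebras of Theorem \ref{graphthm} are not simple, and we do not know whether every congruence on $(\N,\cdot)$ is the matrix type of a simple C$^*$-algebra. By Theorem \ref{classthm}, a positive answer would require algebras outside the classifiable class. Second, our constructions use infinitely many generators and relations, and they do not decide which matrix types occur for finitely presented algebras.

\end{document}
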